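\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ub}{\underline{\beta}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hW}{\widehat{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of the shape formula for inhomogeneous corner growth models}
\author{Claude}
\date{Autonomous unpublished manuscript}

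\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Emrah's variational formula for the shape function of the corner growth model with ergodic row and column parameters. To leading order, the stationary last-passage time is the maximum of two convex functions of the boundary parameter, and this maximum is differentiable. The formula follows by drawing one tangent line. The same argument gives the existence of the limit and covers exponential and geometric weights, in all directions and without moment assumptions.
\end{abstract}

\section{Introduction}

In the corner growth model, each site $(i,j)\in\bbN^2$ carries a random \emph{weight} $W(i,j)\ge0$. A cluster spreads from the corner of the quadrant and reaches $(m,n)$ at the \emph{last-passage time}
\begin{equation}\label{eG}
G(m,n)=\max_{\pi}\sum_{(i,j)\in\pi}W(i,j),
\end{equation}
where $\pi$ runs over the paths from $(1,1)$ to $(m,n)$ with steps $(1,0)$ and $(0,1)$. The large-scale form of the cluster is recorded by the \emph{shape function}, the a.s.\ limit $g(s,t)$ of $n^{-1}G(\fl{ns},\fl{nt})$. Rost \cite{Rost} found that $g(s,t)=(\sqrt s+\sqrt t)^2$ for i.i.d.\ exponential weights of rate one. The answer is also explicit for i.i.d.\ geometric weights \cite{CEP,JPS,Sep98}.

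Emrah \cite{Emrah} extended these results to weights that are correlated along rows and columns. Draw ergodic sequences $\bfa=(a_i)_{i\in\bbN}$ and $\bfb=(b_j)_{j\in\bbN}$ of positive numbers, and then draw the weights independently, $W(i,j)$ being exponential with rate $a_i+b_j$. Let $\ua$ and $\ub$ be the essential infima of $a=a_1$ and $b=b_1$. The main theorem of \cite{Emrah} states that
\begin{equation}\label{eMain}
g(s,t)=\inf_{z\in[-\ua,\ub]}\left\{s\,\E\left[\frac1{a+z}\right]+t\,\E\left[\frac1{b-z}\right]\right\}\quad\text{for } s,t>0.
\end{equation}
An analogue for geometric weights is stated there too. Our purpose is to give a simpler proof of both formulas.

Here is the idea. Attach to the quadrant a bottom row of weights with rates $a_i+z$ and a left column with rates $b_j-z$. The enlarged model has stationary increments, and its growth rate $f(z)$ is the expression in braces in \eqref{eMain}. This is the usual upper bound $g\le\inf f$. For the lower bound, note that a path in the enlarged model starts along either the new row or the new column. Hence
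\[
f(z)=h(z)\vee v(z),
\]
where $h$ and $v$ are the growth rates of the two classes of paths. We do not compute $h$ or $v$. We use only that they are \emph{convex in $z$}, because the mean boundary weights are. Since $f$ is differentiable, $h$ and $v$ have a common tangent wherever they meet, and this forces $h(\ub)\vee v(-\ua)\ge\inf f$ (Lemma \ref{lConv}). But at $z=\ub$ the new row is, up to a small error, one of the rows of the original model, and at $z=-\ua$ the new column is one of its columns. So $h(\ub)$ and $v(-\ua)$ are lower bounds for $g$. The small error is removed by adding $2\epsilon$ to all bulk rates.

This argument does not need to know in advance that $g$ exists or is concave. It is also indifferent to whether the infimum in \eqref{eMain} is attained inside the interval, is attained at an endpoint, or is infinite, and to whether the interval is a single point. Beyond elementary probability, the only result used is Birkhoff's ergodic theorem.

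\medskip
\noindent\textbf{Literature review.}
The proof in \cite{Emrah} follows the method of Sepp\"al\"ainen \cite{Sep98}; see \cite{Sep17} for an exposition in the homogeneous case and \cite{SK} for disorder in one coordinate. It obtains $g$ from the subadditive ergodic theorem, derives a variational identity between $g$ and $f$ by discretizing the exit point from the boundary, computes $g$ on the axes, and inverts the identity by Legendre duality. The case $\ua=\ub=0$ is then treated separately. Lemma \ref{lConv} and Proposition \ref{pLow} below take the place of these steps. A second proof for exponential weights with $\ua+\ub>0$ is due to Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}, who allow far more general parameters than we do. They use concentration bounds, estimates of exit probabilities, and the invariance of the last-passage time under permutations of rows and columns, which they take from the determinantal formula of \cite{BP}. For homogeneous models of Hammersley type, simple proofs of the law of large numbers by comparison with a stationary version appear in \cite{CG05,BEGG}.

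Several of our ingredients are borrowed. The stationary model and Proposition \ref{pBurke} are from \cite[Section 4]{Emrah}, and the homogeneous case is in \cite{BCS}. Comparison with a row whose parameter is close to $\ub$, and an increase of the rates to handle $\ua=\ub=0$, both occur in \cite[Section 5]{Emrah}. The strong law in Proposition \ref{pLLN} uses geometric subsequences in the manner of Etemadi \cite{Etemadi}. Varying the boundary parameter to control the time that a path spends on the boundary is the technique of Cator and Groeneboom \cite{CG06} and of \cite{BCS}. Noack and Sosoe \cite{NS} use convexity in that parameter to bound fluctuations of the O'Connell--Yor polymer. What we add is the tangent argument, which reads off the shape function directly from $f=h\vee v$.

\medskip
\noindent\textbf{Outline.}
Section \ref{sRes} states the theorem in a form common to both weight distributions. Section \ref{sStat} proves the strong law for the stationary model. Section \ref{sVar} contains the tangent argument and completes the proof.

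\medskip
\noindent\textbf{Notation and conventions.}
We write $\bbN=\{1,2,\dots\}$, $\bbZ_+=\bbN\cup\{0\}$ and $\bbR_+=[0,\infty)$. The symbols $\vee$ and $\wedge$ denote maximum and minimum, and $d^\pm=(\pm d)\vee0$. Paths always have steps $(1,0)$ and $(0,1)$, and their weights include both endpoints. \emph{Ergodic} means stationary and ergodic under the unit shift. We set $1/0=\infty$.

\section{Results}\label{sRes}

A weight $X$ has \emph{rate} $\lambda>0$ if
\[
\bbP(X\ge u)=e^{-\lambda u}\quad\text{for } u\in S,
\]
where $X$ takes values in $S$, and $S=\bbR_+$ in the \emph{exponential model} and $S=\bbZ_+$ in the \emph{geometric model}. The mean of $X$ in the two models is, respectively,
\[
\phi(\lambda)=\frac1\lambda\qquad\text{and}\qquad\phi(\lambda)=\frac1{e^\lambda-1}.
\]
In both, $\phi$ is smooth, decreasing and convex on $(0,\infty)$, and $\phi(\lambda)\to\phi(0)=\infty$ as $\lambda\downarrow0$. The variance of $X$ is $\phi(\lambda)^2$ or $\phi(\lambda)^2+\phi(\lambda)$, and so is at most $(1+\phi(\lambda))^2$.

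Let $\bfa$ and $\bfb$ be ergodic sequences in $(0,\infty)$ on a common probability space. Their joint law is arbitrary, so the joint ergodicity assumed in \cite{Emrah} is not required. Given $(\bfa,\bfb)$, let the weights $W(i,j)$ be independent with rates $a_i+b_j$. For $s,t>0$, \emph{define}
\begin{equation}\label{eg}
g(s,t)=\inf_{z\in[-\ua,\ub]}\big\{s\,\E\phi(a+z)+t\,\E\phi(b-z)\big\}\in[0,\infty].
\end{equation}

\begin{thm}\label{tMain}
In both models, almost surely,
\[
\lim_{n\to\infty}\frac{G(\fl{ns},\fl{nt})}{n}=g(s,t)\quad\text{for all } s,t>0.
\]
\end{thm}

For exponential weights this is \eqref{eMain}. The next two corollaries put the result in the forms given in \cite[Section 2]{Emrah}.

\begin{cor}\label{cExp}
If $\ua+\ub>0$, the infimum in \eqref{eg} may be restricted to $(-\ua,\ub)$. If $\ua=\ub=0$, then $g(s,t)=s\,\E\phi(a)+t\,\E\phi(b)$, which equals $s\,\E[1/a]+t\,\E[1/b]$ in the exponential model.
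\end{cor}

\begin{proof}
Let $\ua+\ub>0$. As $z\downarrow-\ua$, the two expectations in \eqref{eg} tend to their values at $-\ua$, the first by monotone and the second by bounded convergence. The other endpoint is symmetric. If $\ua=\ub=0$, the only admissible value is $z=0$.
\end{proof}

\begin{cor}\label{cGeo}
Suppose instead that $\bfa$ and $\bfb$ are ergodic sequences in $(0,1)$, and that given $(\bfa,\bfb)$ the weights are independent and geometric, with $W(i,j)\ge k$ having probability $(a_ib_j)^k$ for $k\in\bbZ_+$. Let $\bar\alpha$ and $\bar\beta$ be the essential suprema of $a$ and $b$. Then the shape function exists and equals
\[
\inf_{z\in[\bar\alpha,1/\bar\beta]}\left\{s\,\E\left[\frac{a}{z-a}\right]+t\,\E\left[\frac{bz}{1-bz}\right]\right\}.
\]
The open interval may be used if $\bar\alpha\bar\beta<1$, and the interval is $\{1\}$ otherwise.
\end{cor}

\begin{proof}
Apply Theorem \ref{tMain} and Corollary \ref{cExp} to the sequences $(-\log a_i)$ and $(-\log b_j)$, and rename $e^z$ as $z$.
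\end{proof}

\section{Stationary increments and their law of large numbers}\label{sStat}

Let $\bfx=(x_i)_{i\in\bbN}$ and $\bfy=(y_j)_{j\in\bbN}$ be sequences in $(0,\infty)$. The \emph{stationary model} with parameters $(\bfx,\bfy)$ has $\hW(0,0)=0$ and independent weights
\[
\hW(i,0),\quad\hW(0,j),\quad\hW(i,j)\qquad\text{with rates}\qquad x_i,\quad y_j,\quad x_i+y_j\qquad(i,j\in\bbN).
\]
For $m,n\in\bbZ_+$, let $\hG(m,n)$ be the largest weight of a path from $(0,0)$ to $(m,n)$. Put $I(m,n)=\hG(m,n)-\hG(m-1,n)$ for $m\ge1$ and $J(m,n)=\hG(m,n)-\hG(m,n-1)$ for $n\ge1$.

\begin{prop}\label{pBurke}
For each $m\in\bbZ_+$, the increments $J(m,j)$, $j\in\bbN$, are independent with rates $y_j$.
\end{prop}

The proof iterates the following form of the memoryless property.

\begin{lem}\label{lOne}
If $I,J,W$ are independent with rates $x,y,x+y$, then $(W+(I-J)^+,\,W+(I-J)^-)$ has the law of $(I,J)$.
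\end{lem}

\begin{proof}
Put $D=I-J$ and $M=I\wedge J$, so that $(I,J)=(M+D^+,M+D^-)$. This change of variables preserves Lebesgue measure, and counting measure in the geometric model. The density or mass function of $(D,M)$ at $(d,u)$ is therefore proportional to $e^{-xd^+-yd^-}e^{-(x+y)u}$. Thus $M$ is independent of $D$ and has rate $x+y$, so $(D,W)$ has the law of $(D,M)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pBurke}]
The case $m=0$ is the definition. Let $m\ge1$ and assume the statement for $m-1$. We show by induction on $n\ge0$ that
\begin{equation}\label{eInd}
J(m,1),\dots,J(m,n),\,I(m,n)\quad\text{are independent with rates}\quad y_1,\dots,y_n,\,x_m.
\end{equation}
This is true for $n=0$. For $n\ge1$, the recursion $\hG(m,n)=\hW(m,n)+\hG(m-1,n)\vee\hG(m,n-1)$ gives
\[
I(m,n)=\hW(m,n)+D^+,\qquad J(m,n)=\hW(m,n)+D^-,\qquad D=I(m,n-1)-J(m-1,n).
\]
Hence the variables listed in \eqref{eInd} for $n-1$ are functions of $\hW(m,j)$, $0\le j<n$, and $J(m-1,j)$, $1\le j<n$. As column $m$ is independent of the earlier columns, they are independent of the pair $(J(m-1,n),\hW(m,n))$. Lemma \ref{lOne}, applied to $I(m,n-1)$, $J(m-1,n)$ and $\hW(m,n)$, now gives \eqref{eInd} for $n$.
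\end{proof}

Next we draw the parameters at random, and the weights conditionally on them.

\begin{prop}\label{pLLN}
Suppose that $\bfx$ and $\bfy$ are each ergodic and that $\E\phi(x_1)$ and $\E\phi(y_1)$ are finite. For every $s,t\ge0$,
\[
\lim_{r\to\infty}\frac{\hG(\fl{rs},\fl{rt})}{r}=s\,\E\phi(x_1)+t\,\E\phi(y_1)\quad\text{a.s.}
\]
\end{prop}

\begin{proof}
Let $X_i=1+\phi(x_i)$ and $Y_j=1+\phi(y_j)$. Since
\[
\E\sum_{i\ge1}\Big(1\wedge\frac{X_i^2}{i^2}\Big)\le\E\int_0^\infty\Big(1\wedge\frac{X_1^2}{u^2}\Big)du=2\,\E X_1<\infty,
\]
the series $\sum_iX_i^2/i^2$ converges a.s., and so does $\sum_jY_j^2/j^2$. Condition on $(\bfx,\bfy)$ and write
\[
\Gamma(r)=\hG(\fl{rs},\fl{rt})=\sum_{i\le rs}\hW(i,0)+\sum_{j\le rt}J(\fl{rs},j).
\]
By Proposition \ref{pBurke}, each of the two sums has independent terms, and $\Gamma(r)$ has mean $\sum_{i\le rs}\phi(x_i)+\sum_{j\le rt}\phi(y_j)$. By the ergodic theorem, this mean divided by $r$ tends to the asserted limit. Also $\operatorname{Var}\Gamma(r)\le2\sum_{i\le rs}X_i^2+2\sum_{j\le rt}Y_j^2$. For $\rho>1$, exchanging the order of summation gives
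\[
\sum_{k\ge0}\frac{\operatorname{Var}\Gamma(\rho^k)}{\rho^{2k}}\le\frac{2}{1-\rho^{-2}}\bigg(s^2\sum_{i\ge1}\frac{X_i^2}{i^2}+t^2\sum_{j\ge1}\frac{Y_j^2}{j^2}\bigg)<\infty.
\]
Chebyshev's inequality and the Borel--Cantelli lemma yield the result along $r=\rho^k$. Since $\Gamma$ is nondecreasing, letting $\rho\downarrow1$ along a sequence completes the proof.
\end{proof}

\section{The variational formula for the shape function}\label{sVar}

The lower bound rests on a fact about functions of one real variable.

\begin{lem}\label{lConv}
Let $h$ and $v$ be real convex functions on an open interval $U$, and suppose that $f=h\vee v$ is differentiable. Then, for $z_0\le z_1$ in $U$,
\[
h(z_1)\vee v(z_0)\ge\min_{[z_0,z_1]}f.
\]
\end{lem}

\begin{proof}
We are done if $v(z_0)=f(z_0)$ or $h(z_1)=f(z_1)$. Otherwise $h-v$ changes sign, so $h(z)=v(z)=f(z)$ for some $z\in(z_0,z_1)$. A supporting line of $h$ or of $v$ at $z$ also supports $f$, and so is the tangent line of $f$. Therefore
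\[
h(z_1)\ge f(z)+f'(z)(z_1-z)\qquad\text{and}\qquad v(z_0)\ge f(z)+f'(z)(z_0-z).
\]
Whatever the sign of $f'(z)$, one of the right-hand sides is at least $f(z)$.
\end{proof}

To compare models with different rates, take i.i.d.\ rate one exponential variables $\xi_{i,j}$, $i,j\in\bbZ_+$, independent of $(\bfa,\bfb)$. Set $\omega_{i,j}(\lambda)=\xi_{i,j}/\lambda$ in the exponential model and $\omega_{i,j}(\lambda)=\fl{\xi_{i,j}/\lambda}$ in the geometric model. Then $\omega_{i,j}(\lambda)$ has rate $\lambda$ and is nonincreasing in $\lambda$. We may assume that $W(i,j)=\omega_{i,j}(a_i+b_j)$. For $p,q\in\bbZ_+$, the stationary model \emph{with corner $(p,q)$} is realized by
\[
\hW(i,0)=\omega_{p+i,q}(x_i),\qquad\hW(0,j)=\omega_{p,q+j}(y_j),\qquad\hW(i,j)=\omega_{p+i,q+j}(x_i+y_j).
\]

Fix $s,t>0$. For $\epsilon>0$ and $z$ in the open interval $U=(-\ua-\epsilon,\ub+\epsilon)$, let
\[
A(z)=\E\phi(a+\epsilon+z),\qquad B(z)=\E\phi(b+\epsilon-z),\qquad f_\epsilon(z)=sA(z)+tB(z).
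\]
These functions are finite, convex and differentiable on $U$, because $\phi$ is convex and both $\phi$ and $\phi'$ are bounded on $[\delta,\infty)$ for each $\delta>0$.

\begin{prop}\label{pLow}
For every $\epsilon>0$,
\[
\liminf_{n\to\infty}\frac{G(\fl{ns},\fl{nt})}{n}\ge\min_{[-\ua,\ub]}f_\epsilon\quad\text{a.s.}
\]
\end{prop}

\begin{proof}
By the ergodicity of $\bfa$ and of $\bfb$, a.s.\ there are $p,q\in\bbN$ with
\begin{equation}\label{ePQ}
a_p\le\ua+\epsilon\qquad\text{and}\qquad b_q\le\ub+\epsilon.
\end{equation}
So we may fix $p,q$ and prove the bound a.s.\ on the event \eqref{ePQ}. Put $G_n=G(p+\fl{ns},q+\fl{nt})$. As $G_n\le G(\fl{(n+c)s},\fl{(n+c)t})$ for a fixed integer $c\ge(p/s)\vee(q/t)$, it suffices to bound $\liminf G_n/n$.

For $z\in U$, let $\hG_z$ be the last-passage time of the stationary model with corner $(p,q)$ and parameters
\[
x_i=a_{p+i}+\epsilon+z,\qquad y_j=b_{q+j}+\epsilon-z.
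\]
Its weights off the axes do not depend on $z$, and satisfy $\hW(i,j)\le W(p+i,q+j)$. For $k,l\ge1$, let $T_n(k,l)$ be the largest $\hW$-weight of a path from $(k,l)$ to $(\fl{ns},\fl{nt})$. Sorting paths by the site where they leave the axes gives, for large $n$,
\[
\hG_z(\fl{ns},\fl{nt})=H_n(z)\vee V_n(z),
\]
where
\[
H_n(z)=\max_{1\le k\le ns}\{\hG_z(k,0)+T_n(k,1)\},\qquad V_n(z)=\max_{1\le l\le nt}\{\hG_z(0,l)+T_n(1,l)\}.
\]
On the event \eqref{ePQ}, the choice $z=\ub$ gives $x_i\ge a_{p+i}+b_q$, and hence $\hW(i,0)\le W(p+i,q)$. Likewise, $z=-\ua$ gives $\hW(0,j)\le W(p,q+j)$. Consequently
\begin{equation}\label{eDom}
H_n(\ub)\vee V_n(-\ua)\le G_n.
\end{equation}

Let $Z$ be a countable dense subset of $U$ that contains $-\ua$ and $\ub$. By Proposition \ref{pLLN}, a.s., for every $z\in Z$,
\begin{equation}\label{eLim}
\frac{H_n(z)\vee V_n(z)}{n}\to f_\epsilon(z),\qquad\frac{\hG_z(k,0)}{k}\to A(z),\qquad\frac{\hG_z(0,l)}{l}\to B(z).
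\end{equation}
Fix an outcome for which \eqref{eDom} and \eqref{eLim} hold, and a subsequence along which $G_n/n$ tends to its limit inferior $L$. With upper limits taken along this subsequence, define for $z\in U$
\[
h(z)=\limsup_n\frac1n\max_{1\le k\le ns}\{kA(z)+T_n(k,1)\},\qquad v(z)=\limsup_n\frac1n\max_{1\le l\le nt}\{lB(z)+T_n(1,l)\}.
\]
Maxima and upper limits of nonnegative convex functions are convex, so $h$ and $v$ are convex with values in $[0,\infty]$.

For $z\in Z$, the second limit in \eqref{eLim} implies $\max_{k\le ns}|\hG_z(k,0)-kA(z)|=o(n)$, so $h(z)=\limsup H_n(z)/n$. In the same way, $v(z)=\limsup V_n(z)/n$. The first limit in \eqref{eLim} then shows that $h\vee v=f_\epsilon$ on $Z$. Being convex and finite on a dense set, $h$ and $v$ are finite and continuous on $U$. Thus $h\vee v=f_\epsilon$ on all of $U$. By \eqref{eDom} and Lemma \ref{lConv},
\[
L\ge h(\ub)\vee v(-\ua)\ge\min_{[-\ua,\ub]}f_\epsilon.\qedhere
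\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
Keep $s,t>0$ fixed, and write $f_0(z)$ for the expression in braces in \eqref{eg}. If $z\in[-\ua,\ub]$ and $f_0(z)<\infty$, then $x_i=a_i+z$ and $y_j=b_j-z$ are a.s.\ positive and satisfy the hypotheses of Proposition \ref{pLLN}. The stationary model with these parameters and corner $(0,0)$ has $\hW=W$ on $\bbN^2$, so $G\le\hG$. Taking a minimizing sequence of values of $z$, we get
\[
\limsup_{n\to\infty}n^{-1}G(\fl{ns},\fl{nt})\le g(s,t)\quad\text{a.s.}
\]
This bound is trivial if there is no such $z$.

For the lower bound, let $z_\epsilon$ minimize $f_\epsilon$ on $[-\ua,\ub]$, and choose a sequence $\epsilon\downarrow0$ along which $z_\epsilon$ converges to some $z_*$. Along this sequence, Proposition \ref{pLow} and Fatou's lemma give
\[
\liminf_{n\to\infty}n^{-1}G(\fl{ns},\fl{nt})\ge\liminf_\epsilon f_\epsilon(z_\epsilon)\ge f_0(z_*)\ge g(s,t)\quad\text{a.s.}
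\]

The limit therefore holds a.s.\ for all rational $s,t>0$ at once. Both $G$ and $g$ are nondecreasing in each coordinate, and $g(cs,ct)=c\,g(s,t)$ for $c>0$ by \eqref{eg}. Given real $s,t>0$ and $\delta\in(0,1)$, compare $(s,t)$ with a rational point between $(1-\delta)(s,t)$ and $(s,t)$, and with one between $(s,t)$ and $(1+\delta)(s,t)$. On the same event, all limit points of $n^{-1}G(\fl{ns},\fl{nt})$ then lie between $(1-\delta)g(s,t)$ and $(1+\delta)g(s,t)$. Let $\delta\downarrow0$.
\end{proof}

\end{document}
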